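\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{problem}[theo]{Riemann-Hilbert Problem}

\begin{document}
\title{A short proof of universality at a soft edge with a Fisher-Hartwig singularity}
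\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $n\times n$ Hermitian matrix drawn from a one-cut regular invariant ensemble. Bothner and Shepherd computed the large-$n$ asymptotic of
\[
\mathbb{E}_n\bigg(\prod_{j=1}^n\big(1-\phi(\lambda_j(M))\big)\omega_{\alpha\beta}(\lambda_j(M)-\lambda)\bigg),\qquad \omega_{\alpha\beta}(x):=|x|^{\alpha}\begin{cases}1,&x<0\\ \beta,&x\geq0\end{cases},
\]
for $\lambda$ near the soft edge, $\alpha>-1$ and $\beta\notin(-\infty,0)$, in terms of Painlev\'e-XXXIV data. We give a short proof of their three theorems. It writes the logarithmic $\lambda$-derivative of a Hankel determinant as a residue at $\lambda$, and it needs only the leading order of a Riemann-Hilbert analysis. The argument also evaluates the constant term. Two of the original formul\ae\ require a correction, and we prove them in corrected form.
\end{abstract}
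\maketitle

\section{Introduction and statement of results}
\subsection{The initial setting}
Equip the $n\times n$ Hermitian matrices with the law $\mathbb{P}_n(\d M)=Z_n^{-1}\e^{-n\tr V(M)}\d M$ and write $\lambda_j(M)$ for the eigenvalues. At a regular edge of the spectrum they are described by the Airy kernel \cite{DKMVZ}. The largest one follows the Tracy-Widom law $F_2$ \cite{TW}, whose logarithmic derivative solves the $\sigma$-form of Painlev\'e-II,
\begin{equation}\label{sigmaPII}
(\sigma'')^2+4\sigma'\big((\sigma')^2-t\sigma'+\sigma\big)=\alpha^2,\qquad\sigma=\sigma(t),
\end{equation}
with $\alpha=0$. Other values of $\alpha$ arise from the average
\begin{equation}\label{En}
E_n[\phi;\lambda,\alpha,\beta;V]:=\mathbb{E}_n\bigg(\prod_{j=1}^n\big(1-\phi(\lambda_j(M))\big)\omega_{\alpha\beta}(\lambda_j(M)-\lambda)\bigg),\qquad\alpha>-1,\ \ \beta\in\mathbb{C}\setminus(-\infty,0),
\end{equation}
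with $\omega_{\alpha\beta}$ as in the abstract, once $\lambda$ approaches the edge. Forrester and Witte \cite{FW} found this for $V(x)=x^2$. Bothner and Shepherd \cite{BS} treated all one-cut regular $V$, and our aim is a simpler route to their results.

\subsection{Precise assumptions}
\begin{assum}\label{onecut}
The potential $V:\mathbb{R}\to\mathbb{R}$ is real analytic, and $V(x)\geq(2+\epsilon)\ln(1+|x|)$ for some $\epsilon>0$ and all large $|x|$. Its equilibrium measure has density $\rho_V(x)=h_V(x)\sqrt{2-x^2}$ on $E=[-\sqrt2,\sqrt2\,]$, with $h_V$ analytic and positive on $E$. The function
\[
2\int_E\ln|x-y|\rho_V(y)\d y-V(x)+\ell_V,
\]
which vanishes on $E$ by the choice of the constant $\ell_V$, is strictly negative on $\mathbb{R}\setminus E$.
\end{assum}
For $V(x)=x^2$ one has $h_V=1/\pi$ and $\ell_V=1+\ln2$. Given a complex weight $w$, let $D_n[w]:=\det[\int x^{j+k}w(x)\d x]_{j,k=0}^{n-1}$, and put $D_n(\lambda,\alpha,\beta;V):=D_n[\omega_{\alpha\beta}(\cdot-\lambda)\e^{-nV}]$. By Heine's formula,
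\begin{equation}\label{factor}
E_n=\frac{D_n(\lambda,\alpha,\beta;V)}{D_n(\lambda,0,1;V)}F_n,\qquad F_n[\phi;\lambda,\alpha,\beta;V]:=\frac{D_n[(1-\phi)\omega_{\alpha\beta}(\cdot-\lambda)\e^{-nV}]}{D_n(\lambda,\alpha,\beta;V)}.
\end{equation}
The factor $F_n$ is the Fredholm determinant of \cite[(8)]{BS}, see \eqref{fred} below. The edge scaling is
\begin{equation}\label{scale}
\lambda_n=\lambda_n^V:=\sqrt2+\frac{s}{(n\tau)^{2/3}},\qquad\phi_n(x):=\phi\big((x-\sqrt2)(n\tau)^{2/3}\big),\qquad\tau:=2^{3/4}\pi h_V(\sqrt2).
\end{equation}
All limits and error terms in this paper are uniform for $(s,\alpha,\beta)$ in compact subsets of $\mathbb{R}\times(-1,\infty)\times(\mathbb{C}\setminus(-\infty,0))$. Logarithms of determinants are taken with a suitable branch.

\subsection{List of main results}
Let $Q(\zeta;x,\alpha,\beta)$ solve the Painlev\'e-XXXIV Riemann-Hilbert problem (RHP) \ref{model}, and let $Q_1$ be its first coefficient at infinity. As in \cite{BS}, set
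\[
\sigma_\alpha(x,\beta):=\frac{x^2}{4}-Q_1^{12}(x,\alpha,\beta),\qquad
\begin{bmatrix}\psi_1(z)\\ \psi_2(z)\end{bmatrix}:=\begin{cases}Q_+(z;s,\alpha,\beta)\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right],&z>0\\ Q_+(z;s,\alpha,\beta)\e^{-\im\frac\pi2\alpha\sigma_3}\left[\begin{smallmatrix}1\\1\end{smallmatrix}\right],&z<0\end{cases},
\]
\[
A_s^{\alpha\beta}(x,y):=\frac{\psi_2(x)\psi_1(y)-\psi_1(x)\psi_2(y)}{2\pi\im(x-y)}.
\]
Our first statement concerns the factor $F_n$ and corresponds to \cite[Theorem 1.5]{BS}.

\begin{theo}\label{T1}
Let $V$ satisfy Assumption \ref{onecut}, and let $\phi$ be bounded and measurable with support bounded from below. Then
\begin{equation}\label{T1a}
\lim_{n\to\infty}F_n[\phi_n;\lambda_n,\alpha,\beta;V]=1+\sum_{m=1}^\infty\frac{(-1)^m}{m!}\int_{\mathbb{R}^m}\det\big[A_s^{\alpha\beta}(x_j-s,x_k-s)\big]_{j,k=1}^m\prod_{j=1}^m\phi(x_j)\omega_{0\beta}(x_j-s)\d x_j.
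\end{equation}
For $\beta\notin(-\infty,1)$, the Fredholm determinant $F(s;\alpha,\beta)$ of $I-A_s^{\alpha\beta}$ on $L^2(0,\infty)$ equals
\begin{equation}\label{T1b}
F(s;\alpha,\beta)=\exp\bigg(-\int_s^\infty\big(\sigma_\alpha(t,\beta-1)-\sigma_\alpha(t,\beta)\big)\d t\bigg).
\end{equation}
For every $\beta\notin(-\infty,0)$ the function $\sigma_\alpha(\cdot,\beta)$ solves \eqref{sigmaPII}. Moreover $\sigma_0(\cdot,1)\equiv0$ and, as $t\to+\infty$,
\begin{align}
\sigma_\alpha(t,\beta)&=-\alpha\sqrt t-\frac{\alpha^2}{4t}+\Oh\big(t^{-5/2}\big),\label{T1c}\\
\sigma_\alpha(t,\beta)-\sigma_\alpha(t,1)&=(1-\beta)\frac{\Gamma(1+\alpha)}{2^{3(1+\alpha)}\pi}t^{-1-\frac32\alpha}\e^{-\frac43t^{3/2}}\Big(1+\Oh\big(t^{-3/2}\big)\Big).\label{T1d}
\end{align}
\end{theo}

The boundary condition \cite[(17)]{BS} follows from \eqref{T1d} if $\alpha=0$. If $\alpha\neq0$ it follows from \eqref{T1c}, because its exponential term is then smaller than its algebraic error.

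\begin{rem}\label{corr1}
The factor $\omega_{0\beta}$ in \eqref{T1a} is absent from \cite[(14)]{BS}. It is trivial for $\beta=1$, and it does appear in the kernel limit of \cite{WXZ}. It cannot be dropped. Take $\alpha=0$, $\beta=2$, $\phi=\mathbf 1_{(s,\infty)}$, and let $\#$ count the eigenvalues above $\lambda_n$. Then $F_n=\mathbb{P}_n(\#=0)/\mathbb{E}_n2^{\#}$. Without the factor the series would be $F(s;0,2)$, which is $\lim1/\mathbb{E}_n2^{\#}$ by \eqref{T1b} and \eqref{T2b} below. The two differ by the factor $F_2(s)<1$.
\end{rem}

We turn to the first factor in \eqref{factor}. By \eqref{T1c} we may define
\[
\Upsilon_\alpha(s,\beta):=-\lim_{t\to+\infty}\bigg[\int_s^t\sigma_\alpha(x,\beta)\d x+\frac23\alpha t^{3/2}+\frac{\alpha^2}{4}\ln t\bigg].
\]
\begin{theo}\label{T2}
Let $V$ satisfy Assumption \ref{onecut}. Then $D_n(\lambda_n,\alpha,\beta;V)\neq0$ for large $n$, and
\begin{equation}\label{T2a}
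\ln\frac{D_n(\lambda_n,\alpha,\beta;V)}{D_n(\lambda_n,0,1;V)}=\frac{n\alpha}{2}\big(V(\lambda_n)-\ell_V\big)+\frac{\alpha^2}{6}\ln\frac{\pi h_V(\sqrt2)\,n}{8}+\Upsilon_\alpha(s,\beta)+\Oh\big(|\alpha|n^{-1/3}+n^{-2/3}\big).
\end{equation}
In particular,
\begin{align}
\ln\frac{D_n(\lambda_n,0,\beta;V)}{D_n(\lambda_n,0,1;V)}&=-\int_s^\infty\sigma_0(x,\beta)\d x+\Oh\big(n^{-2/3}\big),\label{T2b}\\
\ln\frac{D_n(\lambda_n,\alpha,\beta;x^2)}{D_n(\lambda_n,0,\beta;x^2)}&=\frac{n\alpha}{2}(1-\ln2)+\alpha sn^{1/3}+\frac{\alpha^2}{6}\ln n+\eta_\alpha(s,\beta)+\Oh\big(n^{-1/3}\big),\label{T2c}
\end{align}
where $\eta_\alpha:=\Upsilon_\alpha-\Upsilon_0-\frac12\alpha^2\ln2$ satisfies $\partial_s\eta_\alpha(s,\beta)=\sigma_\alpha(s,\beta)-\sigma_0(s,\beta)$.
\end{theo}

Formul\ae\ \eqref{T2b} and \eqref{T2c} contain \cite[Theorem 1.7]{BS}, with a factor $\ln n$ removed from one error term. For $V(x)=x^2$, \eqref{T2b} goes back to \cite{BCI}. The last theorem compares $V$ with the Gaussian potential and corresponds to \cite[Theorem 1.10]{BS}.

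\begin{theo}\label{T3}
Let $V$ satisfy Assumption \ref{onecut}. Put $W(x):=V(x)-x^2$ and $H_\pm:=\pi h_V(\pm\sqrt2)$. Then
\begin{align}
\ln\frac{D_n(\lambda_n^V,\alpha,\beta;V)}{D_n(\lambda_n^{x^2},\alpha,\beta;x^2)}={}&-\frac{n^2}{2}\int_E\Big(h_V(x)+\frac1\pi\Big)\sqrt{2-x^2}\,W(x)\d x-\frac{n\alpha}{2\pi}\int_E\frac{W(x)\d x}{\sqrt{2-x^2}}+\frac{n\alpha}{2}W(\sqrt2)\nonumber\\
&+\alpha sn^{1/3}\bigg(\frac{V'(\sqrt2)}{2\sqrt2H_+^{2/3}}-1\bigg)+\Big(\frac{\alpha^2}{6}-\frac1{24}\Big)\ln H_+-\frac1{24}\ln H_-+\Oh\big(n^{-1/3}\big).\label{T3a}
\end{align}
\end{theo}

\begin{rem}\label{corr2}
The fourth and fifth terms in \cite[(26)]{BS} are
\[
\frac{3\alpha sn^{1/3}}{2\sqrt2}\frac{H_+^{1/3}-1}{H_+-1}W'(\sqrt2)+\Theta\ln H_+,\qquad\Theta=\frac{s^3}{6}-sQ_1^{12}-\frac23\big(Q_1^{21}+2Q_2^{12}\big)\overset{\eqref{Theta}}{=}\frac{\alpha^2}{6}-\frac1{24}+\frac23s\sigma_\alpha(s,\beta).
\]
They agree with \eqref{T3a} if $s=0$, if $H_+=1$, or if $(\alpha,\beta)=(0,1)$. They cannot hold in general. Subtracting the case $(\alpha,\beta)=(0,1)$ from the case $(0,0)$ would make the limit law of the largest eigenvalue depend on $H_+$. Evaluating both determinants at $\lambda_n^V$ does not help, since that difference then tends to $\ln F_2(s)-\ln F_2(sH_+^{-2/3})$, which is not linear in $\ln H_+$.

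The proof in \cite{BS} moves the potential along $V_\theta=x^2+\theta W$ and the singularity along $\lambda_n^{V_\theta}$, but its differential identity accounts only for the first motion. Adding $\int_0^1(\partial_\theta\lambda_n^{V_\theta})\,\partial_\lambda\ln D_n\,\d\theta$, computed from \eqref{near} below, turns the two terms above into those of \eqref{T3a}.
\end{rem}

\subsection{A probabilistic corollary}
The central limit theorem \cite[(27)]{BS} follows, with its centering adjusted as in Remark \ref{corr2}. See \cite{LP} for the Gaussian $\beta$-ensembles.
\begin{cor}
For fixed $s\in\mathbb{R}$, the variable $\sqrt{3/\ln n}\,\big[\ln|\det(M-\lambda_nI)|-\frac n2(V(\lambda_n)-\ell_V)\big]$ converges in law to a standard normal variable.
\end{cor}
\begin{proof}
Use \eqref{T2a} with $\beta=1$ and $\alpha=t\sqrt{3/\ln n}$. Since $\Upsilon_\alpha(s,1)\to\Upsilon_0(s,1)=0$, the moment generating function tends to $\e^{t^2/2}$.
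\end{proof}

\subsection{Discussion and outline}
The proof in \cite{BS} integrates three differential identities, in $\lambda$, in $\alpha$ and in $V$. Each carries an explicit factor $n$, while the parametrix is only accurate to order $n^{-1/3}$. The error matrix therefore has to be computed through third order, and this occupies most of that paper. We compute no term of the error matrix, for the following reasons.

First, $\partial_\lambda\ln D_n$ equals $\frac12n\alpha V'(\lambda)$ plus a residue at $\lambda$. The residue obeys a simple rule under conformal maps and analytic left factors, and for the model problem it equals $\sigma_\alpha$. Second, our parametrix stays valid while $\lambda$ moves to a fixed distance from $E$. There the singularity is exponentially weak, so one integration in $\lambda$ gives \eqref{T2a} for all $V$ at once, constant included. Third, \eqref{T1b} is the limit of a ratio of two Hankel determinants, so the theory of integrable operators is not needed.

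These devices have precedents. The residue is the isomonodromic Hamiltonian of \cite{JMU}, which was tied to Hankel determinants with semiclassical weights in \cite{BEH,Be}. Integration from a regular regime into a critical one is the strategy of \cite{CIK} for Toeplitz determinants. Regularized integrals of Hamiltonians also give the constant term at higher-order edges \cite{DDL}. The Painlev\'e-XXXIV parametrix and its kernel are due to \cite{IKO,XZ,WXZ}. For the Gaussian weight, \cite{WXZ} contains the asymptotic of $\partial_\lambda\ln D_n$ in the edge window and a ratio formula like \eqref{T1b}. The behavior \eqref{T1c}, \eqref{T1d} was studied in \cite{IKO2,WXZ}. Propositions \ref{szego} and \ref{Zn} are known in essence \cite{J,BG,BWW,C}, and we prove them in the form needed here. For the latter we use the loop equation as in \cite{ACKM} and the interpolation $V_\theta$ as in \cite{BWW,BS}.

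Beyond textbook Riemann-Hilbert theory \cite{D,DKMVZ}, we quote one result without proof. It is the solvability of RHP \ref{model}, which the statements presuppose and which \cite{BS} quotes as well.

Section \ref{sec2} derives the residue identity and Section \ref{sec3} carries out the steepest descent analysis. The theorems are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. Appendix \ref{app} treats the model problem and depends only on Section \ref{sec2}.

\section{The Riemann-Hilbert method for orthogonal polynomials}\label{sec2}
We abbreviate $\omega=\omega_{\alpha\beta}$ and $\langle x\rangle=1+|x|$, use principal branches, and let $c,C>0$ denote constants that may change from line to line. Put $e_1=\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$ and
\[
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad\sigma_+=\sigma_-^\top=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad N=\frac1{\sqrt2}\begin{bmatrix}1&1\\-1&1\end{bmatrix}\e^{-\im\frac\pi4\sigma_3},\quad\Lambda(\zeta)=\begin{bmatrix}0&1\\ \zeta&0\end{bmatrix}.
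\]
The matrix $\zeta^{-\sigma_3/4}N$ has the jump $\sigma_+-\sigma_-$ on $(-\infty,0)$. Since $N\sigma_3N^{-1}=-\sigma_+-\sigma_-$, we have for any scalar $r$
\begin{equation}\label{odd}
\zeta^{-\sigma_3/4}N\e^{r\sqrt\zeta\,\sigma_3}=\e^{-r\Lambda(\zeta)}\zeta^{-\sigma_3/4}N.
\end{equation}

\subsection{Two local invariants}
Let $\Phi$ be a matrix function of determinant one, analytic off $\mathbb{R}$ near a point $\lambda\in\mathbb{R}$. We call it \emph{admissible at $\lambda$} if it has continuous boundary values with $\Phi_+=\Phi_-(I+\omega(\cdot-\lambda)\sigma_+)$ to the left and right of $\lambda$, its first column is bounded, and its second column is $o(|z-\lambda|^{-1})$. If $\Phi_1,\Phi_2$ are admissible, then $\Phi_1\Phi_2^{-1}$ has no jump and a removable singularity. So for any $\vartheta$ analytic at $\lambda$, and any $u\in C_c^\infty(\mathbb{R})$ equal to $\e^{-2\vartheta}$ near $\lambda$, an admissible $\Phi$ has the form
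\begin{equation}\label{local}
\Phi=\widehat\Phi\,(I+\cC\sigma_+)\e^{-\vartheta\sigma_3},\qquad\cC(z):=\frac1{2\pi\im}\int\frac{\omega(t-\lambda)u(t)}{t-z}\d t,
\end{equation}
with $\widehat\Phi$ analytic at $\lambda$. We also allow functions $\Phi$ of determinant one that are analytic at $\lambda$. For them \eqref{local} holds with $u=0$. In both cases put
\[
\cA[\Phi]:=\Phi'\Phi^{-1}+\frac{\alpha}{2(z-\lambda)}\Phi\sigma_3\Phi^{-1},\qquad\cB[\Phi]:=\res_{z=\lambda}\cA[\Phi],\qquad\cH[\Phi]:=\frac12\res_{z=\lambda}\tr\cA[\Phi]^2.
\]
Here $\cA[\Phi]$ is the logarithmic derivative of $\Phi(z)(z-\lambda)^{\alpha\sigma_3/2}$. The jumps of that function are piecewise constant, so $\cA[\Phi]$ has no jump.

\begin{lem}\label{rules}
(i) The function $\cA[\Phi]$ has at most a simple pole at $\lambda$. With $\varrho:=\frac1{2\pi\im}\int\omega(t-\lambda)u'(t)\d t$ and $B:=\frac\alpha2\sigma_3+\varrho\sigma_+$,
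\[
\cB[\Phi]=\widehat\Phi(\lambda)B\widehat\Phi(\lambda)^{-1},\qquad\cH[\Phi]=-\alpha\vartheta'(\lambda)+\tr\big(\widehat\Phi^{-1}\widehat\Phi'(\lambda)B\big).
\]
(ii) Let $\zeta(z)$ be conformal, real and increasing near $\lambda$. Put $x=\zeta(\lambda)$ and $\kappa(z)=\big(\frac{\zeta(z)-x}{z-\lambda}\big)^{\alpha/2}$, and let $\cG$ be analytic with determinant one. If $\Psi$ is admissible (resp.\ analytic) at $x$, then $\Phi:=\cG\,(\Psi\circ\zeta)\kappa^{\sigma_3}$ is admissible (resp.\ analytic) at $\lambda$, and
\begin{equation}\label{rule}
\cH[\Phi]=\zeta'(\lambda)\cH[\Psi]+\frac{\alpha^2}{4}\frac{\zeta''(\lambda)}{\zeta'(\lambda)}+\tr\big(\cG^{-1}\cG'(\lambda)\cB[\Psi]\big).
\end{equation}
\end{lem}
\begin{proof}
(i) With $l=\frac{\alpha}{2(z-\lambda)}-\vartheta'$ we have $\widehat\Phi^{-1}\cA[\Phi]\widehat\Phi=\widehat\Phi^{-1}\widehat\Phi'+l\sigma_3+(\cC'-2l\cC)\sigma_+$. Integration by parts gives
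\[
(z-\lambda)\cC'-\alpha\cC=\frac1{2\pi\im}\int\frac{(t-\lambda)\omega(t-\lambda)u'(t)}{t-z}\d t.
\]
The density is H\"older continuous and vanishes at $\lambda$, so this tends to $\varrho$ as $z\to\lambda$. Also $(z-\lambda)\cC\to0$. Thus $\cC'-2l\cC$ has at most a simple pole, with residue $\varrho$, and both formul\ae\ follow.

(ii) Admissibility follows from $\omega(\zeta-x)=\kappa^2\omega(z-\lambda)$. We have $\cG^{-1}\cA[\Phi]\cG=\cG^{-1}\cG'+\zeta'\cA[\Psi]\circ\zeta$. By (i), $\frac12\tr\cA[\Psi]^2=\frac{\alpha^2}{4(\zeta-x)^2}+\frac{\cH[\Psi]}{\zeta-x}+\Oh(1)$. It remains to note that $(\zeta')^2/(\zeta-x)^2$ has residue $\zeta''/\zeta'$ at $\lambda$.
\end{proof}

\subsection{The residue identity}
Fix $\chi\in C_c^\infty(\mathbb{R})$ with $0\leq\chi\leq1$ and $\chi=1$ near $[-2,2]$. For $|\lambda|<2$ we work with the truncated weight
\[
w:=\chi\,\omega(\cdot-\lambda)\e^{-nV}.
\]
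The cutoff is removed in Proposition \ref{limit}.

\begin{problem}[\cite{FIK}]\label{FIK}
Find $Y(z)\in\mathbb{C}^{2\times2}$ such that
\begin{enumerate}
\item $Y$ is analytic off $\mathbb{R}$, with continuous boundary values $Y_+=Y_-(I+w\sigma_+)$ on $\mathbb{R}\setminus\{\lambda\}$;
\item $Y\e^{-nV\sigma_3/2}$ is admissible at $\lambda$;
\item $Y(z)=(I+\Oh(z^{-1}))z^{n\sigma_3}$ as $z\to\infty$.
\end{enumerate}
\end{problem}

Suppose a solution exists. It is then unique, its first column is polynomial, and $D_n[w]\neq0$. Indeed, if $D_n[w]=0$, some polynomial $p\neq0$ of degree less than $n$ is orthogonal to all such polynomials. Adding $p$ and the Cauchy transform of $pw$ to the first row of $Y$ would give a second solution.

Let $\mathsf H$ be the $n\times n$ moment matrix of $w$. The Christoffel-Darboux formula reads
\begin{equation}\label{CD}
k_n(z,z'):=\sum_{j,k=0}^{n-1}(\mathsf H^{-1})_{jk}z^jz'^k=\frac{\det[Y(z')e_1,Y(z)e_1]}{2\pi\im(z-z')}.
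\end{equation}
Both sides are polynomials in the moments divided by powers of $D_n[w]$, so no smaller Hankel determinant needs to be non-zero. Write $k(t):=k_n(t,t)$. For a perturbation $v$ of the weight and for a derivative $\partial$ in any parameter, the expansion of the determinant and Jacobi's formula give
\begin{equation}\label{fred}
\frac{D_n[w+v]}{D_n[w]}=1+\sum_{m=1}^n\frac1{m!}\int_{\mathbb{R}^m}\det\big[k_n(t_j,t_k)\big]_{j,k=1}^m\prod_{j=1}^mv(t_j)\d t_j,\qquad\partial\ln D_n[w]=\int k\,\partial w\,\d t.
\end{equation}

\begin{lem}\label{ident}
If RHP \ref{FIK} is solvable, then
\begin{equation}\label{key}
G(z):=(Y^{-1}Y')^{11}(z)=\int\frac{k(t)w(t)}{z-t}\d t,\qquad\partial_\lambda\ln D_n[w]=\frac{n\alpha}{2}V'(\lambda)+\cH\big[Y\e^{-nV\sigma_3/2}\big].
\end{equation}
\end{lem}
\begin{proof}
Use \eqref{local} with $\vartheta=nV/2$ and $u=\chi\e^{-nV}$. Then $Y=\widehat Y(I+\cC\sigma_+)$, where $\widehat Y$ is entire and hence polynomial. Put $\mathsf b=\widehat Y^{-1}\widehat Y'$. By \eqref{CD}, $\mathsf b^{21}=2\pi\im k$. Since $G=\mathsf b^{11}-\cC\mathsf b^{21}$ vanishes at infinity, $\mathsf b^{11}$ is the polynomial part of $2\pi\im\cC k$. That is,
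\[
\mathsf b^{11}(z)=-\int\frac{k(t)-k(z)}{t-z}w(t)\d t,
\]
which proves the first formula. Next write $k(t)=k(\lambda)+(t-\lambda)\tilde k(t)$. We shift $t$ by $\lambda$ before differentiating the moments, and then integrate by parts:
\[
\partial_\lambda\ln D_n[w]=\int\omega(t-\lambda)(ku)'(t)\d t=2\pi\im\varrho\,k(\lambda)-\alpha\int\tilde kw\,\d t=\varrho\,\mathsf b^{21}(\lambda)+\alpha\mathsf b^{11}(\lambda)=\tr\big(\mathsf b(\lambda)B\big).
\]
Now apply Lemma \ref{rules}(i).
\end{proof}

\section{Nonlinear steepest descent analysis of RHP \ref{FIK}}\label{sec3}
\subsection{The $g$-function}
Put $g(z)=\int_E\ln(z-t)\rho_V(t)\d t$ and
\[
\varphi(z):=\frac12\big(V(z)-\ell_V\big)-g(z)=\pi\int_{\sqrt2}^zh_V(t)(t^2-2)^{1/2}\d t.
\]
We recall from \cite{DKMVZ} that $\varphi_++\varphi_-=0$ on $E$, and that $\Re\varphi<0$ just above and below the interior of $E$. The map $f:=(\frac32\varphi)^{2/3}$ is conformal at $\sqrt2$, with $f'(\sqrt2)=\tau^{2/3}$. By Assumption \ref{onecut},
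\begin{equation}\label{tail}
\Re\varphi(t)\geq c\ln(2+|t|)\quad\text{for real $t$ outside any fixed neighborhood of }E.
\end{equation}
Fix a small $\delta>0$. Let $U$ be the neighborhood $\{|f|<4\delta\}$ of $\sqrt2$, and let $U_-$ be a small disk around $-\sqrt2$. Open a thin lens around $E$ whose boundaries enter $U$ along $\arg f=\pm\frac{2\pi}3$. For an arbitrary fixed $x_0<1$ we consider all $\lambda\in U\cap\mathbb{R}$ with
\begin{equation}\label{range}
x:=\zeta(\lambda)\in[x_0,\delta n^{2/3}],\qquad\zeta(z):=n^{2/3}f(z).
\end{equation}
All estimates in this section are uniform in this range. Its right end is the fixed point $\lambda_*:=f^{-1}(\delta)$.

\subsection{The outer parametrix}
Write $z=\sqrt2\cosh y$ with $\Re y>0$ off $E$, and let $y_0:=y_+(\lambda)$. Define
\[
d(z):=\alpha\ln\big(1-\e^{-y-y_0}\big)+\frac\alpha2\big(y_0-\ln\sqrt2\big),\qquad\nu(z):=\Big(\frac{z-\sqrt2}{z+\sqrt2}\Big)^{1/4},\qquad P:=\nu^{-\sigma_3}N\e^{-d\sigma_3}.
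\]
These functions are analytic on $\overline{\mathbb{C}}\setminus E$. On $E\setminus U$ we have $y_-=-y_+$, so $d_++d_-=\alpha\ln(\lambda-z)$. Hence $P$ has the jump $(\lambda-z)^\alpha\sigma_+-(\lambda-z)^{-\alpha}\sigma_-$ there. It is uniformly bounded outside $U\cup U_-$.

\subsection{The local parametrices}
Appendix \ref{app} provides a function $\Psi(\zeta)$ that is admissible at $x$, together with its approximation
\[
\Psi^\infty(\zeta)=\zeta^{-\sigma_3/4}N\e^{-\vartheta_x(\zeta)\sigma_3},\qquad\vartheta_x(\zeta)=\tfrac23\zeta^{3/2}+\alpha\ln\big(\sqrt\zeta+\sqrt x\big),
\]
where $\sqrt x=\im\sqrt{|x|}$ for $x<0$. With $\kappa$ as in Lemma \ref{rules}(ii), define $\cE$ in $U$ by
\begin{equation}\label{defE}
P\e^{-n\varphi\sigma_3}=\cE\,(\Psi^\infty\circ\zeta)\kappa^{\sigma_3}.
\end{equation}

\begin{lem}\label{Elem}
We have $\cE=\cE_0n^{\sigma_3/6}$, where $\cE_0$ is independent of $n$, has determinant one, and is analytic and uniformly bounded near $\overline U$. The off-diagonal entries of $\cE_0^{-1}\cE_0'$ are $\Oh(|\alpha|)$.
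\end{lem}
\begin{proof}
Put $t=\sqrt{f(z)}$ and $t_0=\sqrt{f(\lambda)}$. Then $y$ is an odd conformal function of $t$, and $y_0=y(t_0)$. So
\[
S(t):=\frac{\sinh\frac12(y+y_0)}{t+t_0}
\]
is analytic and non-zero for small $(t,t_0)$. In these terms
\[
\e^{d}=\big(2^{3/4}\e^{-y/2}(t+t_0)S(t)\big)^\alpha,\qquad z-\lambda=2^{3/2}(t^2-t_0^2)S(t)S(-t).
\]
Therefore
\[
\vartheta_x(\zeta)-n\varphi-d-\ln\kappa=\frac\alpha2\Big(y+\ln\frac{S(-t)}{S(t)}\Big).
\]
This is odd in $t$, so it equals $\alpha t\,r(z)$ with $r$ analytic and uniformly bounded. By \eqref{odd},
\[
\cE=\nu^{-\sigma_3}N\e^{\alpha tr\sigma_3}N^{-1}\zeta^{\sigma_3/4}=\big(f^{1/4}/\nu\big)^{\sigma_3}\e^{-\alpha r\Lambda(f)}n^{\sigma_3/6}.
\]
As $f^{1/4}/\nu$ is analytic and non-zero, all claims follow.
\end{proof}

In $U_-$ the factor $(\lambda-z)^\alpha$ is analytic and non-zero, and conjugation by $(\lambda-z)^{\alpha\sigma_3/2}$ removes it from all jumps. There we use the usual Airy parametrix \cite{DKMVZ}, which matches $P$ on $\partial U_-$ up to a left factor $I+\Oh(n^{-1})$.

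\subsection{The ratio problem}
Set
\[
T:=N\e^{(\frac n2\ell_V-d(\infty))\sigma_3}Y\e^{-n(g+\frac12\ell_V)\sigma_3},\qquad\Phi:=T\e^{-n\varphi\sigma_3}.
\]
Then $T(\infty)=P(\infty)$, and $\Phi$ is $Y\e^{-nV\sigma_3/2}$ up to a constant left factor of determinant one. Define $R$ by
\begin{equation}\label{defR}
\begin{cases}\Phi=R\,\cE\,(\Psi\circ\zeta)\kappa^{\sigma_3}&\text{in }U,\\ T\big(I\mp(\lambda-z)^{-\alpha}\e^{2n\varphi}\sigma_-\big)=RP&\text{in the upper/lower lens, outside }U\cup U_-,\\ T=RP&\text{outside the lens and }U\cup U_-.\end{cases}
\end{equation}
In $U_-$ we replace $P$ by the Airy parametrix in the last two lines.

\begin{prop}\label{small}
For large $n$, RHP \ref{FIK} is solvable throughout \eqref{range}. The function $R$ is analytic in $U$, and $R=I+\Oh(n^{-1/3}\langle x\rangle^{-1})$ uniformly for $|z|\leq2$.
\end{prop}
\begin{proof}
The conditions on $Y$ are equivalent to a RHP for $R$ with $R(\infty)=I$. By Lemma \ref{rules}(ii), $R$ is analytic in $U$. It has no jump in $U_-$ or on $E$. Its jumps on the lens boundaries and on the rest of $\operatorname{supp}\chi$ are $I+\Oh(\e^{-cn})$, and on $\partial U_-$ the jump is $I+\Oh(n^{-1})$.

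By \eqref{defE}, the jump on $\partial U$ is $\cE(\cR\circ\zeta)\cE^{-1}$, with $\cR$ from \eqref{defcR}. There $|\zeta|=4\delta n^{2/3}\geq2\langle x\rangle$. So Lemma \ref{Elem} and \eqref{estR} show that this jump is $I+\Oh(n^{-1/3}\langle x\rangle^{-1})$. Since $\langle x\rangle=\Oh(n^{2/3})$, the same bound covers all other jumps. The small norm theorem \cite{DKMVZ} gives existence and the estimate. The estimate holds up to the contour because the jumps are piecewise analytic in $|z|\leq2$.
\end{proof}

Fix a counterclockwise loop $\Gamma$ close to $E$ that surrounds the lens and $\overline{U_-}$, and that crosses $U$ along $\Re f=\delta/2$. The point $\lambda_*$ lies outside $\Gamma$.

\begin{cor}\label{cons}
Throughout \eqref{range},
\begin{equation}\label{crude}
|k_n(t,t')|\e^{-\frac n2(V(t)+V(t'))}\leq n^C\e^{-n\Re\varphi(t)-n\Re\varphi(t')},\qquad t,t'\in\mathbb{R}.
\end{equation}
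If $\lambda=\lambda_*$, then on $\Gamma$
\begin{equation}\label{onGamma}
T^{-1}T'=P^{-1}P'+\Oh(n^{-1}),\qquad G=ng'+(T^{-1}T')^{11}=ng'-d'+\Oh(n^{-1}).
\end{equation}
\end{cor}
\begin{proof}
By \eqref{defR} and \eqref{estcol}, $Te_1=\Oh(n^C)$ near $E$. It is analytic on $\overline{\mathbb{C}}\setminus E$, so the maximum principle extends the bound to $\mathbb{C}$. Now \eqref{CD} gives \eqref{crude} for complex arguments at distance at least $1/n$, in the form $|k_n(z,z')|\leq n^C\e^{n\Re(g(z)+g(z')+\ell_V)}$. For closer arguments use the maximum principle on $|z-z'|=1/n$ and the Lipschitz continuity of $\Re g$.

Let $\lambda=\lambda_*$, so $x=\delta n^{2/3}$. Near $\Gamma$, the matrix $TP^{-1}$ equals $R$ outside $U$ and $R\cE(\cR\circ\zeta)\cE^{-1}$ inside. Both are $I+\Oh(n^{-1})$, by Proposition \ref{small} and \eqref{estR}. The jump of $TP^{-1}$ on the real axis is analytic and exponentially small there, so Cauchy's estimate allows us to differentiate. Finally $(P^{-1}P')^{11}=-d'$, because $N^{-1}\sigma_3N$ is off-diagonal.
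\end{proof}

\section{The Fredholm determinant $F_n$ - proof of Theorem \ref{T1}}\label{sec4}
In this section $\lambda=\lambda_n$, so that $x=s+\Oh(n^{-2/3})$. Put $c_n=(n\tau)^{2/3}$.

\begin{prop}\label{limit}
Let $b$ be bounded and measurable with support in $[a,\infty)$, and put $b_n(z)=b(c_n(z-\sqrt2))$. Then
\begin{equation}\label{blimit}
\frac{D_n\big[\big(\omega(\cdot-\lambda_n)-b_n|\cdot-\lambda_n|^\alpha\big)\e^{-nV}\big]}{D_n[w]}\longrightarrow1+\sum_{m=1}^\infty\frac{(-1)^m}{m!}\int_{\mathbb{R}^m}\det\big[A_s^{\alpha\beta}(\xi_j-s,\xi_k-s)\big]_{j,k=1}^m\prod_{j=1}^mb(\xi_j)\d\xi_j,
\end{equation}
uniformly for $\|b\|_\infty$ bounded. For $b=0$ the left hand side is $1+\Oh(\e^{-cn})$.
\end{prop}
\begin{proof}
We use \eqref{fred} with $v=\big((1-\chi)\omega(\cdot-\lambda_n)-b_n|\cdot-\lambda_n|^\alpha\big)\e^{-nV}$ and substitute $z=\sqrt2+\xi/c_n$. The kernel becomes
\[
\tilde k_n(\xi,\xi'):=c_n^{-1-\alpha}k_n(z,z')\e^{-\frac n2(V(z)+V(z'))}.
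\]
The measure becomes $-b(\xi)|\xi-s|^\alpha\d\xi$ on the \emph{near set} $\{\xi\geq a,\ z<\lambda_*\}$. It is $\Oh(|\xi-s|^\alpha)\d\xi$ on the \emph{far set} $\{z\notin(-2,\lambda_*)\}$, and it vanishes elsewhere.

Let $\cG=R\cE$. By \eqref{CD} and \eqref{defR}, for $z,z'\in U$,
\[
\tilde k_n(\xi,\xi')=\frac{\det[p_n(\xi'),p_n(\xi)]}{2\pi\im(\xi-\xi')},\qquad p_n(\xi):=c_n^{-\alpha/2}\kappa(z)\,\cG(\sqrt2)^{-1}\cG(z)\Psi(\zeta(z))e_1.
\]
Since $R\cE_0$ is analytic and bounded, $\cG(\sqrt2)^{-1}\cG(z)=I+\Oh(n^{-1/3}|\xi|)$. Also $\zeta(z)\to\xi$ and $c_n^{-\alpha/2}\kappa(z)\to1$. So $p_n$ converges locally uniformly to the entire function $\Psi e_1$, taken at $x=s$. By \eqref{psicol},
\[
\tilde k_n(\xi,\xi')\to|\xi-s|^{-\alpha/2}A_s^{\alpha\beta}(\xi-s,\xi'-s)|\xi'-s|^{-\alpha/2}\qquad\text{locally uniformly}.
\]
By \eqref{estcol}, $p_n(\xi)=\Oh(\e^{-\Re\xi})$ within distance $2$ of the near set. Cauchy's estimate then gives $\tilde k_n=\Oh(\e^{-\xi-\xi'})$ when both variables are in the near set. If one or both are in the far set we use \eqref{crude}, noting that $\e^{-n\Re\varphi}=\Oh(\e^{-\xi})$ on the near set. Altogether,
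\[
|\tilde k_n(\xi,\xi')|\leq\mu_n(\xi)\mu_n(\xi'),\qquad\mu_n:=\begin{cases}C\e^{-\xi}&\text{on the near set},\\ n^C\e^{-n\Re\varphi(z)}&\text{on the far set}.\end{cases}
\]
By Hadamard's inequality the $m$th determinant is at most $m^{m/2}\prod_j\mu_n(\xi_j)^2$. By \eqref{tail}, the integral of $\mu_n^2|\xi-s|^\alpha$ over the far set is $\Oh(\e^{-cn})$. Since $\sum C^mm^{m/2}/m!$ converges, dominated convergence gives \eqref{blimit}. For $b=0$ only the far set contributes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $b=0$ gives
\begin{equation}\label{cutoff}
D_n(\lambda_n,\alpha,\beta;V)=D_n[w]\big(1+\Oh(\e^{-cn})\big)\neq0.
\end{equation}
The choice $b=\phi\,\omega_{0\beta}(\cdot-s)$ then gives \eqref{T1a}. The choice $b=\mathbf 1_{(s,\infty)}$ lowers $\beta$ by one, so
\[
F(s;\alpha,\beta)=\lim_{n\to\infty}\frac{D_n(\lambda_n,\alpha,\beta-1;V)}{D_n(\lambda_n,\alpha,\beta;V)}.
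\]
For $\beta\notin(-\infty,1)$, formula \eqref{T2a} evaluates this limit as $\exp(\Upsilon_\alpha(s,\beta-1)-\Upsilon_\alpha(s,\beta))$, which is \eqref{T1b}. The proof of \eqref{T2a} uses only \eqref{cutoff} from this section. The statements on $\sigma_\alpha$ are proved in Lemmas \ref{Lax} and \ref{largex}.
\end{proof}

\section{The ratio of Hankel determinants - proof of Theorem \ref{T2}}\label{sec5}
For $\lambda>\sqrt2$ and $x>0$ introduce
\[
\cS(\lambda):=n\alpha g(\lambda)-\frac{\alpha^2}{2}\ln\big(1-\e^{-2y_0}\big),\qquad\sigma^\infty(x):=-\alpha\sqrt x-\frac{\alpha^2}{4x}.
\]
We first evaluate $D_n[w]$ at $\lambda_*$, and then move $\lambda$ to the edge.

\begin{prop}\label{szego}
At $\lambda=\lambda_*$ we have $\ln\big(D_n[w]/D_n[\chi\e^{-nV}]\big)=\cS(\lambda_*)+\Oh(n^{-1})$.
\end{prop}
\begin{proof}
Replace $(\alpha,\beta)$ by $(r\alpha,1+r(\beta-1))$ with $0\leq r\leq1$. These values stay in a compact subset of the parameter domain. In $\partial_r\ln D_n=\int k\,\partial_rw\,\d t$, the part of $\mathbb{R}$ outside $\Gamma$ contributes $\Oh(\e^{-cn})$, by \eqref{tail} and \eqref{crude}. Inside, $\partial_rw=\alpha\ln(\lambda_*-t)w$. So \eqref{key} and \eqref{onGamma} give
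\[
\partial_r\ln D_n=\frac{\alpha}{2\pi\im}\oint_\Gamma\ln(\lambda_*-z)\big(ng'-d'\big)\d z+\Oh(n^{-1})=n\alpha g(\lambda_*)-\alpha\big(d(\lambda_*)-d(\infty)\big)+\Oh(n^{-1}).
\]
For the term with $d'$ we integrated by parts and used Cauchy's formula outside $\Gamma$. Since $d(\lambda_*)-d(\infty)=r\alpha\ln(1-\e^{-2y_0})$, integration in $r$ completes the proof.
\end{proof}

\begin{prop}\label{deriv}
For $x=\zeta(\lambda)$ in a compact set,
\begin{equation}\label{near}
\partial_\lambda\ln D_n[w]=\frac{n\alpha}{2}V'(\lambda)+\zeta'(\lambda)\sigma_\alpha(x,\beta)+\Oh\big(1+|\alpha|n^{1/3}\big).
\end{equation}
For $1\leq x\leq\delta n^{2/3}$,
\begin{equation}\label{far}
\partial_\lambda\ln D_n[w]=\cS'(\lambda)+\zeta'(\lambda)\big(\sigma_\alpha(x,\beta)-\sigma^\infty(x)\big)+\Oh\big(x^{-3/2}+|\alpha|n^{1/3}x^{-2}\big).
\end{equation}
\end{prop}
\begin{proof}
Apply \eqref{rule} to the first line of \eqref{defR}. By \eqref{key} and Lemma \ref{Lax} we obtain the exact formula
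\begin{equation}\label{exact}
\partial_\lambda\ln D_n[w]=\frac{n\alpha}{2}V'+\zeta'\sigma_\alpha(x,\beta)+\frac{\alpha^2f''}{4f'}+\tr\big(\cE^{-1}\cE'\cB[\Psi]\big)+\tr\big(R^{-1}R'\cE\cB[\Psi]\cE^{-1}\big),
\end{equation}
where all functions of $z$ are taken at $\lambda$. By Lemma \ref{Elem}, \eqref{estB} and Proposition \ref{small},
\[
\cE^{-1}\cE'=\begin{bmatrix}\Oh(1)&\Oh(n^{-1/3})\\ \Oh(|\alpha|n^{1/3})&\Oh(1)\end{bmatrix},\qquad\cE\cB[\Psi]\cE^{-1}=\Oh\big(n^{1/3}\langle x\rangle^{-1/2}\big),\qquad R^{-1}R'=\Oh\big(n^{-1/3}\langle x\rangle^{-1}\big).
\]
So the last trace in \eqref{exact} is $\Oh(\langle x\rangle^{-3/2})$, and \eqref{near} follows.

For $x\geq1$ apply \eqref{rule} also to \eqref{defE}, whose factors are analytic at $\lambda$. By Lemma \ref{rules}(i), $\cH[P\e^{-n\varphi\sigma_3}]=-\alpha(n\varphi'+d')$ and $\cH[\Psi^\infty]=-\alpha\vartheta_x'(x)=\sigma^\infty(x)$. The symmetry of $\ln(1-\e^{-y-y_0})$ in $y$ and $y_0$ shows that $\cS'=\alpha(ng'-d')$ at $\lambda$. Hence
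\[
\cS'=\frac{n\alpha}{2}V'+\zeta'\sigma^\infty(x)+\frac{\alpha^2f''}{4f'}+\tr\big(\cE^{-1}\cE'\cB[\Psi^\infty]\big).
\]
Subtract this from \eqref{exact}. By \eqref{estB},
\[
\tr\big(\cE^{-1}\cE'(\cB[\Psi]-\cB[\Psi^\infty])\big)=\Oh\big(x^{-3/2}+|\alpha|n^{1/3}x^{-2}+n^{-1/3}x^{-1}\big).
\]
The last term is $\Oh(x^{-3/2})$ because $x\leq\delta n^{2/3}$. This proves \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Define $\lambda^\circ$ by $\zeta(\lambda^\circ)=1$. Starting from Proposition \ref{szego}, we integrate \eqref{far} from $\lambda_*$ to $\lambda^\circ$, and then \eqref{near} from $\lambda^\circ$ to $\lambda_n$. Since $\d\lambda=\Oh(n^{-2/3})\d x$, the errors add up to $\Oh(\varepsilon_n)$ with $\varepsilon_n:=|\alpha|n^{-1/3}+n^{-2/3}$. With \eqref{T1c} and \eqref{cutoff} we find
\[
\ln\frac{D_n(\lambda_n,\alpha,\beta;V)}{D_n(\lambda_n,0,1;V)}=\cS(\lambda^\circ)-\int_1^\infty(\sigma_\alpha-\sigma^\infty)\d x+\frac{n\alpha}{2}\big(V(\lambda_n)-V(\lambda^\circ)\big)+\int_1^s\sigma_\alpha\,\d x+\Oh(\varepsilon_n).
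\]
At $\lambda^\circ$ we have $n\varphi=\frac23$ and $1-\e^{-2y_0}=2^{5/4}(n\tau)^{-1/3}(1+\Oh(n^{-1/3}))$. Therefore
\[
\cS(\lambda^\circ)=\frac{n\alpha}{2}\big(V(\lambda^\circ)-\ell_V\big)-\frac23\alpha+\frac{\alpha^2}{6}\ln\frac{\pi h_V(\sqrt2)\,n}{8}+\Oh(\varepsilon_n).
\]
The two integrals and the term $-\frac23\alpha$ sum to $\Upsilon_\alpha(s,\beta)$, which proves \eqref{T2a}. Setting $\alpha=0$ gives \eqref{T2b}. For $V(x)=x^2$ we have $V(\lambda_n)-\ell_V=1-\ln2+2sn^{-2/3}+\Oh(n^{-4/3})$, and \eqref{T2c} follows.
\end{proof}

\section{The ratio of Hankel determinants - proof of Theorem \ref{T3}}\label{sec6}
In view of \eqref{T2a}, only the case without a singularity is left.

\begin{prop}\label{Zn}
As $n\to\infty$,
\[
\ln\frac{D_n[\e^{-nV}]}{D_n[\e^{-nx^2}]}=-\frac{n^2}{2}\int_E\Big(h_V(x)+\frac1\pi\Big)\sqrt{2-x^2}\,W(x)\d x-\frac1{24}\ln(H_+H_-)+\Oh(n^{-1}).
\]
\end{prop}
\begin{proof}
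By \eqref{cutoff} we may insert $\chi$ in both weights. For $0\leq\theta\leq1$, the potential $V_\theta=x^2+\theta W$ satisfies Assumption \ref{onecut}, and its data $h,\ell,g,\varphi$ are affine in $\theta$. So Section \ref{sec3}, with $(\alpha,\beta)=(0,1)$ and $\lambda=\lambda_*$, applies uniformly in $\theta$. Write a dot for $\partial_\theta$ and put $G_1:=G-ng'=(T^{-1}T')^{11}$. As in Proposition \ref{szego},
\[
\partial_\theta\ln D_n[\chi\e^{-nV_\theta}]=-n^2\int_EW\rho_{V_\theta}\d x-\frac{n}{2\pi\im}\oint_\Gamma WG_1\d z+\Oh(\e^{-cn}).
\]
We have $W=2\dot\varphi+2\dot g+\dot\ell$. The function $2\dot g+\dot\ell$ is analytic and bounded outside $\Gamma$. There $G_1$ has an exponentially small jump, and $G_1=\Oh(z^{-2})$ because $\int kw\,\d t=n$. Expanding $\Gamma$ to infinity shows that we may replace $W$ by $2\dot\varphi$ in the contour integral.

The quotient $X:=\dot\varphi/\varphi'$ is analytic inside $\Gamma$, since $\dot\varphi$ and $\varphi'$ both change sign across $E$. The same sign change forces $\dot\varphi(\pm\sqrt2)=0$. From $\dot\varphi'=\pi\dot h(z^2-2)^{1/2}$ we then get
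\[
X(\pm\sqrt2)=0,\qquad X'(\pm\sqrt2)=\frac23\frac{\dot h}{h}(\pm\sqrt2).
\]
Next, $\Phi$ has a constant jump inside $\Gamma$, so $\tr(\Phi^{-1}\Phi')^2$ is analytic there. On $\Gamma$, by \eqref{onGamma} with $d=0$,
\[
\frac12\tr(\Phi^{-1}\Phi')^2=n^2(\varphi')^2-2n\varphi'G_1+\frac12\tr(T^{-1}T')^2=n^2(\varphi')^2-2n\varphi'G_1+\frac{1}{2(z^2-2)^2}+\Oh(n^{-1}).
\]
Multiply by $X$ and integrate over $\Gamma$. As $(\varphi')^2$ is analytic, we obtain
\[
\frac{n}{2\pi\im}\oint_\Gamma2\dot\varphi G_1\d z=\frac1{2\pi\im}\oint_\Gamma\frac{X(z)\d z}{2(z^2-2)^2}+\Oh(n^{-1})=\frac1{24}\partial_\theta\ln\big(h(\sqrt2)h(-\sqrt2)\big)+\Oh(n^{-1}).
\]
Integration over $\theta\in[0,1]$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Subtract \eqref{T2a} for $x^2$ from \eqref{T2a} for $V$, and add Proposition \ref{Zn}. The terms $\Upsilon_\alpha(s,\beta)$ cancel. Averaging the equality in Assumption \ref{onecut} against the arcsine law of $E$ gives
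\[
\ell_V=\ln2+\frac1\pi\int_E\frac{V(x)\d x}{\sqrt{2-x^2}}.
\]
Finally, $V(\lambda_n^V)=V(\sqrt2)+sV'(\sqrt2)/\big(\sqrt2(nH_+)^{2/3}\big)+\Oh(n^{-4/3})$. Collecting terms yields \eqref{T3a}.
\end{proof}

\appendix
\section{The Painlev\'e-XXXIV model problem}\label{app}
\begin{problem}\label{model}
Let $x\in\mathbb{R}$, $\alpha>-1$ and $\beta\notin(-\infty,0)$. Find $Q(\zeta)=Q(\zeta;x,\alpha,\beta)\in\mathbb{C}^{2\times2}$ such that
\begin{enumerate}
\item $Q$ is analytic off $\mathbb{R}$ and the rays $\arg\zeta=\pm\frac{2\pi}3$, all oriented from left to right.
\item $Q$ has continuous boundary values away from $0$. Its jump matrix is $I+\beta\sigma_+$ on $(0,\infty)$, $\sigma_+-\sigma_-$ on $(-\infty,0)$, and $I+\e^{\pm\im\pi\alpha}\sigma_-$ on $\arg\zeta=\pm\frac{2\pi}3$.
\item Let $Q^\circ$ be the analytic continuation of $Q$ from the sectors $0<\pm\arg\zeta<\frac{2\pi}3$ to the two half-planes. Then $Q^\circ(\zeta)\zeta^{-\alpha\sigma_3/2}$ is admissible at $0$.
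\item As $\zeta\to\infty$, with $\varpi(\zeta):=\frac23\zeta^{3/2}+x\zeta^{1/2}$,
\[
Q(\zeta)=\mathcal F(\zeta)\zeta^{-\sigma_3/4}N\e^{-\varpi(\zeta)\sigma_3},\qquad\mathcal F(\zeta)=I+Q_1\zeta^{-1}+Q_2\zeta^{-2}+\Oh(\zeta^{-3}).
\]
\end{enumerate}
\end{problem}
Condition (3) restates the local form $\widehat Q(\zeta)S(\zeta)\mathcal M_j$ used in \cite{BS}, compare \eqref{local}. We quote the following result, proved by a vanishing lemma.

\begin{theo}[{\cite[Proposition 1]{WXZ}, \cite[Theorem 4.1]{Y}, after \cite{IKO,XZ}}]
RHP \ref{model} has a unique solution for all $x\in\mathbb{R}$, $\alpha>-1$ and $\beta\in\mathbb{C}\setminus(-\infty,0)$.
\end{theo}

Dependence on parameters is handled in the usual way. Take the analytic factor from \eqref{local} as the unknown inside the unit disk, and $\mathcal F$ outside. This is a normalized RHP whose jumps approach $I$ exponentially and depend smoothly on $(x,\alpha,\beta)$. Comparing nearby parameters gives a small norm problem. Hence the solution is smooth in $(x,\alpha,\beta)$, and the expansion of $\mathcal F$ is locally uniform and differentiable.

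It is convenient to move the singularity to $\zeta=x$. With $m:=\frac14x^2+\alpha\sqrt x$, define
\[
\Psi(\zeta):=(I+m\sigma_-)Q^\circ(\zeta-x)(\zeta-x)^{-\alpha\sigma_3/2}.
\]
Its only jump is $I+\omega(\zeta-x)\sigma_+$ on $\mathbb{R}$, and it is admissible at $x$. Its first column is entire. For $x=s$ and real $\xi$, condition (2) gives
\begin{equation}\label{psicol}
|\xi-s|^{\alpha/2}\Psi(\xi)e_1=(I+m\sigma_-)\begin{bmatrix}\psi_1(\xi-s)\\ \psi_2(\xi-s)\end{bmatrix}.
\end{equation}

\subsection{The Painlev\'e equation}
\begin{lem}\label{Lax}
We have $\cH[\Psi]=\sigma_\alpha(x,\beta)$, and this function solves \eqref{sigmaPII}. Moreover $\sigma_0(\cdot,1)\equiv0$, and
\begin{equation}\label{Theta}
Q_1^{21}+2Q_2^{12}+\frac x2Q_1^{12}=\frac1{16}-\frac{\alpha^2}{4}.
\end{equation}
\end{lem}
\begin{proof}
The matrix $\cA:=Q'Q^{-1}$ is conjugate to $\cA[\Psi](\zeta+x)$, so its only finite singularity is at most a simple pole at $0$. The matrix $\mathcal U:=(\partial_xQ)Q^{-1}$ is entire. At infinity,
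\[
\mathcal F^{-1}\cA\mathcal F=\mathcal F^{-1}\mathcal F'+\Big(1+\frac{x}{2\zeta}\Big)\Lambda-\frac{\sigma_3}{4\zeta},\qquad\mathcal U=\mathcal F\Lambda\mathcal F^{-1}+\Oh(\zeta^{-1}).
\]
Write $a=Q_1^{12}$. By Liouville's theorem, $\mathcal U=\Lambda+[Q_1,\sigma_-]$, while $\cA^{11}=a+p/\zeta$ and $\cA^{12}=1+q/\zeta$ for some $p,q$. Using $\tr Q_1=0$ we also get
\begin{equation}\label{curve}
(\cA^{11})^2+\cA^{12}\cA^{21}=\frac12\tr\cA^2=\zeta+x+\frac{\frac14x^2-a}{\zeta}+\frac{\frac1{16}-Q_1^{21}-2Q_2^{12}-\frac12xa}{\zeta^2}.
\end{equation}
The residue shows that $\cH[\Psi]=\sigma:=\sigma_\alpha(x,\beta)$. By Lemma \ref{rules}(i) the last numerator is $\alpha^2/4$, which is \eqref{Theta}. For $(\alpha,\beta)=(0,1)$ we have $B=0$ in that lemma, so $\sigma=0$.

The compatibility condition is $\partial_x\cA=\sigma_-+[\mathcal U,\cA]$. It implies $\partial_x\frac12\tr\cA^2=\cA^{12}$, that is, $\sigma'=q$. Its $12$-entry is $q'=2(aq-p)$. Multiply \eqref{curve} by $\zeta^2$ and set $\zeta=-q$. This gives $\frac14(q')^2=-q^3+xq^2-\sigma q+\frac14\alpha^2$, which is \eqref{sigmaPII}.
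\end{proof}

\subsection{Estimates for large $x$}
Let $\cL:=I\mp(x-\zeta)^{-\alpha}\sigma_-$ for $\frac{2\pi}3<\pm\arg\zeta<\pi$, and $\cL:=I$ elsewhere. With $\Psi^\infty$ as in Section \ref{sec3}, put
\begin{equation}\label{defcR}
\cR:=\Psi\cL(\Psi^\infty)^{-1}.
\end{equation}
For large $\zeta$ one has
\[
\vartheta_x(\zeta)-\varpi(\zeta-x)-\frac\alpha2\ln(\zeta-x)=\sqrt\zeta\,r(\zeta),\qquad r(\zeta)=\frac m\zeta+\Oh(\zeta^{-2}),
\]
with $r$ analytic at infinity. By condition (4) and \eqref{odd},
\[
\cR=(I+m\sigma_-)\mathcal F(\zeta-x)(1-x/\zeta)^{-\sigma_3/4}\e^{-r\Lambda(\zeta)},
\]
up to exponentially small terms between the shifted and unshifted rays. Hence, locally uniformly in $x$,
\begin{equation}\label{R1}
\cR=I+\cR_1\zeta^{-1}+\Oh(\zeta^{-2}),\qquad\cR_1^{12}=Q_1^{12}-m=-\sigma_\alpha(x,\beta)-\alpha\sqrt x.
\end{equation}

\begin{lem}\label{largex}
Fix $x_0\in\mathbb{R}$. Uniformly for $x\geq x_0$,
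\begin{gather}
\zeta^{\sigma_3/4}\cR(\zeta)\zeta^{-\sigma_3/4}=I+\Oh\big(\langle x\rangle^{-1}|\zeta|^{-1/2}\big),\qquad|\zeta|\geq2\langle x\rangle,\label{estR}\\
\Psi(\zeta)e_1\,\e^{\frac23\zeta^{3/2}}=\Oh\big((\langle x\rangle+|\zeta|)^C\big),\qquad\zeta\in\mathbb{C}.\label{estcol}
\end{gather}
For large $x$, \eqref{estR} holds whenever $|\zeta|\geq x/4$ and $|\zeta-x|\geq x/4$. The matrix $\cB[\Psi]$ is bounded for bounded $x$, and for $x\geq1$
\begin{equation}\label{estB}
\cB[\Psi^\infty]=-\frac{\alpha}{2\sqrt x}\Lambda(x),\qquad x^{\sigma_3/4}\big(\cB[\Psi]-\cB[\Psi^\infty]\big)x^{-\sigma_3/4}=\Oh\big(x^{-3/2}\big).
\end{equation}
Finally, \eqref{T1c} and \eqref{T1d} hold.
\end{lem}
\begin{proof}
For bounded $x$ the estimates follow from \eqref{R1} and continuity. So let $x$ be large. We use two local parametrices.

In the disk $|\zeta|<x/5$ we take
\[
\e^{-r_0\Lambda(\zeta)}\Psi_{\rm Ai}(\zeta)(x-\zeta)^{-\alpha\sigma_3/2},\qquad r_0(\zeta):=\frac{\alpha}{2\sqrt\zeta}\ln\frac{\sqrt x-\sqrt\zeta}{\sqrt x+\sqrt\zeta}.
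\]
Here $r_0$ is analytic, and $\Psi_{\rm Ai}$ is the classical Airy solution \cite[Section 7.6]{D}. It has the jump $I+\sigma_+$ on $\mathbb{R}$ and satisfies $\Psi_{\rm Ai}\cL|_{\alpha=0}=\zeta^{-\sigma_3/4}N(I+\Oh(\zeta^{-3/2}))\e^{-\frac23\zeta^{3/2}\sigma_3}$.

In the disk $|\zeta-x|<x/5$ we take
\[
\zeta^{-\sigma_3/4}N(I+\cC\sigma_+)\e^{-\vartheta_x\sigma_3},
\]
with $\cC$ as in \eqref{local} for $\lambda=x$. For $u$ we take $\e^{-2\vartheta_x}$ times a smooth function of $t/x$ that is supported in $(\frac12,2)$ and equals one on $[\frac34,\frac54]$. Then $\varrho$, and $\cC$ on the boundary circle, are $\Oh(\e^{-cx^{3/2}})$.

Let $\widetilde\cR$ equal $\Psi$ times the inverse parametrix in the two disks, and $\cR$ outside them. It is analytic in the disks, has no jump on the negative axis, and tends to $I$ by \eqref{R1}. Consider $x^{\sigma_3/4}\widetilde\cR(xz)x^{-\sigma_3/4}$, whose jump contour in the $z$-plane does not depend on $x$. By \eqref{odd} its jump on $|z|=\frac15$ is $I+\Oh(x^{-3/2})$. On the other circle, the positive axis and the two rays, the jump is $I+\Oh(\e^{-c|xz|^{3/2}})$. The small norm theorem gives
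\begin{equation}\label{Rtilde}
x^{\sigma_3/4}\widetilde\cR(\zeta)x^{-\sigma_3/4}=I+\Oh\bigg(\frac{x^{-3/2}}{1+|\zeta|/x}\bigg),\qquad\zeta\in\mathbb{C}.
\end{equation}
This implies \eqref{estR}, and also \eqref{estcol} by the form of the parametrices.

Near $x$, the representation \eqref{local} of $\Psi$ holds with $\vartheta=\vartheta_x$ and $\widehat\Psi=\widetilde\cR\zeta^{-\sigma_3/4}N$. That of $\Psi^\infty$ has the analytic factor $\zeta^{-\sigma_3/4}N$. So Lemma \ref{rules}(i) and \eqref{Rtilde} give \eqref{estB}. Cauchy's estimate gives $\widehat\Psi^{-1}\widehat\Psi'(x)=-N^{-1}\sigma_3N/(4x)+\Oh(x^{-5/2})$, whose leading term is off-diagonal. Hence $\cH[\Psi]=-\alpha\vartheta_x'(x)+\Oh(x^{-5/2})$, which is \eqref{T1c}.

Lastly, $(\partial_\beta\Psi)\Psi^{-1}$ is $o(|\zeta-x|^{-1})$ at $x$ and behaves like $\partial_\beta\cR_1/\zeta$ at infinity. Its only jump is the additive one $(t-x)^\alpha\Psi\sigma_+\Psi^{-1}$ on $(x,\infty)$. By the Plemelj formula and \eqref{R1},
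\[
\partial_\beta\sigma_\alpha(x,\beta)=\frac1{2\pi\im}\int_x^\infty(t-x)^\alpha\Psi^{11}(t)^2\d t.
\]
By \eqref{Rtilde}, $\Psi^{11}(t)^2=-\frac\im2t^{-1/2}\e^{-2\vartheta_x(t)}(1+\Oh(x^{-3/2}))$ for $t\geq x$. The substitution $t=x+\xi/(2\sqrt x)$ now gives
\[
\partial_\beta\sigma_\alpha(x,\beta)=-\frac{\Gamma(1+\alpha)}{2^{3(1+\alpha)}\pi}x^{-1-\frac32\alpha}\e^{-\frac43x^{3/2}}\Big(1+\Oh\big(x^{-3/2}\big)\Big).
\]
Integrating along the segment from $1$ to $\beta$ proves \eqref{T1d}.
\end{proof}

\end{document}
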